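\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal O}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\supp}{\mathrm{supp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Very free curves in complete intersections]{Very free rational curves in complete intersections in homogeneous varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine exactly when a general complete intersection in a homogeneous variety $G/P$ is separably rationally connected. The answer is numerical and does not depend on the characteristic. In particular, general Fano complete intersections in $G/P$ are separably rationally connected, with no restriction on the group, the degrees of the equations or the characteristic. We also treat ample complete intersections in homogeneous varieties with nonreduced stabilizers. In addition, we remove the hypotheses on the equations and singularities of the ambient variety from a theorem of Coskun and Smith on rational normal curves.
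\end{abstract}
\maketitle

\section{Introduction and statement of results}\label{introduction}

In positive characteristic, a variety may be covered by rational curves whose deformations are all obstructed. Applications of rational curves to geometry and arithmetic, such as the existence of points over function fields \cite{dJS03}, require curves along which the tangent bundle is positive. Such curves have been studied extensively on complete intersections in $\PP^n$ (see for example \cite{CZ14, CR19, STZ, Tia15, Zhu}).

In this paper, we decide which general complete intersections in homogeneous varieties contain them. Throughout, $k$ is an algebraically closed field of any characteristic. A \emph{homogeneous variety} is a quotient $G/P$, where $G$ is semisimple and simply connected and $P$ is a parabolic subgroup, assumed reduced unless we say otherwise.

A nonconstant map $f$ from $\PP^1$ to the smooth locus of a variety $Y$ is \emph{free} if $f^*TY$ is globally generated, and \emph{very free} if $f^*TY$ is ample. The variety $Y$ is \emph{separably rationally connected} (\emph{SRC}) if it carries a family of rational curves whose two-point evaluation map to $Y\times Y$ is dominant and separable. A variety with a very free curve is SRC, and the converse holds for smooth projective varieties of positive dimension \cite[Theorem IV.3.7]{Kol96}. When we say that a complete intersection is SRC, we include the assertion that it is nonempty and irreducible. A point is SRC.

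Smooth Fano varieties are SRC in characteristic $0$ \cite[Theorem V.2.13]{Kol96}. Koll\'ar asked whether the same is true in characteristic $p$, and Waldron and Witaszek \cite{WW26} recently found a counterexample. On the positive side, general Fano complete intersections in $\PP^n$ are SRC \cite{CZ14, Tia15, Zhu}. Under restrictions on $p$, the papers \cite{ST19, STZ} treat all smooth ones, and \cite[Remark 13]{ST19} outlines an extension to homogeneous varieties under restrictions on $p$ and on the index. The closest result to ours is due to Coskun and Smith \cite[Theorems 1.1 and 1.3]{CS22}. They prove in every characteristic that general Fano complete intersections in flag varieties of type A and in products of projective spaces are SRC, provided that each equation has degree at least $3$ with respect to every generator of the Picard group.

We remove the restrictions on the degrees and on the group. For Grassmannians, we obtain the following.

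\begin{theorem}\label{grassmannian}
Let $d_1,\dots,d_c$ be positive integers. A general complete intersection of hypersurfaces of degrees $d_1,\dots,d_c$ in the Grassmannian $G(r,n)$ is SRC if and only if $\sum_{i=1}^c d_i<n$.
\end{theorem}

More generally, the Fano condition suffices in every homogeneous variety.

\begin{theorem}\label{fano}
Let $D_1,\dots,D_c$ be nonzero effective divisor classes on $X=G/P$, and let $Y$ be a general complete intersection of hypersurfaces of these classes.
\begin{enumerate}
\item Let $P$ be reduced. If $-K_X-\sum D_i$ is ample, or if $Y$ is a Fano variety, then $Y$ is SRC.
\item Let $P$ be any parabolic subgroup scheme. In characteristic $2$, assume that $G$ has no factor of type $G_2$. If the classes $D_i$ and $-K_X-\sum D_i$ are ample, then $Y$ is SRC.
\end{enumerate}
\end{theorem}

\begin{remark}
Equations of low degree account for many of the basic examples, such as linear sections of Grassmannians and spinor varieties. On a full flag variety, $-K_X$ is twice the minimal ample class, so no Fano complete intersection has an equation of degree $3$.
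\end{remark}

The Fano condition is not necessary, and we can give the exact condition. For a set $I$ of simple roots of $G$, let $X_I$ be the homogeneous variety whose Picard group has as basis the fundamental weights $\omega_\alpha$ with $\alpha\in I$. A class $D=\sum a_\alpha\omega_\alpha$ is nef, or equivalently effective, when all $a_\alpha\geq 0$. Set $\supp(D)=\{\alpha \mid a_\alpha\neq 0\}$. For $J\subseteq I$, the classes with support in $J$ are the ones pulled back by the projection $X_I\to X_J$.

\begin{theorem}\label{classification}
Let $D_1,\dots,D_c$ be nonzero effective divisor classes on $X_I$. A general complete intersection $Y$ of hypersurfaces of these classes is SRC if and only if, for every nonempty $J\subseteq I$, the class
\[
\kappa_J=K_{X_J}+\sum_{\supp(D_i)\subseteq J}D_i
\]
is not nef on $X_J$.
\end{theorem}

\begin{remark}
The condition depends only on the root system and the weights $D_i$. Hence, $Y$ is SRC exactly when its counterpart over $\mathbb C$ is rationally connected. If all the $D_i$ are ample, then $\kappa_J=K_{X_J}$ for $J\neq I$, so $Y$ is SRC if and only if $K_{X_I}+\sum D_i$ is not nef.
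\end{remark}

\begin{example}
A general complete intersection of hypersurfaces of bidegrees $(a_i,b_i)$ in $\PP^m\times\PP^n$ is SRC if and only if $\sum_{b_i=0}a_i\leq m$, $\sum_{a_i=0}b_i\leq n$, and at least one of the inequalities $\sum a_i\leq m$ and $\sum b_i\leq n$ holds.
\end{example}

We first prove these theorems in Picard rank one. There we construct a free line or conic on $Y$. Petrov's Akizuki--Nakano vanishing theorem \cite{Pet25} shows that $Y$ has no differential forms, and a criterion of Starr and Tian \cite{ST19} then yields a very free curve. We pass to higher Picard rank by means of our main technical result.

\begin{theorem}\label{fibration}
Let $\pi:X\to Z$ be a smooth morphism of smooth projective varieties whose fibers are homogeneous varieties of Picard rank one. Assume that $Z$ is SRC. For $1\leq i\leq c$, let $V_i\subseteq H^0(X,\OO(D_i))$ be a subspace. Suppose that for every fiber $F$,
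\begin{enumerate}
\item $D_i|_F$ is ample and $V_i\to H^0(F,\OO(D_i)|_F)$ is surjective for each $i$;
\item $-K_F-\sum D_i|_F$ is ample.
\end{enumerate}
If the zero locus $Y$ of a general element of $\bigoplus V_i$ is smooth of codimension $c$ at each of its points, then $Y$ is SRC.
\end{theorem}

Coskun and Smith deduce their results from a theorem on rational normal curves in an ambient variety that need not be homogeneous \cite[Theorem 1.5]{CS22}. We strengthen this theorem as well.

\begin{theorem}\label{normalCurves}
Let $X\subset\PP^N$ be a projective variety of dimension $m$ with hyperplane class $H$. Let $C$ be a rational normal curve of degree $e\le N$ that lies in the smooth locus of $X$ and is very free in $X$. Let $c\leq m-2$. For $1\leq i\leq c$, let $D_i=2H+E_i$, where $E_i$ is a base point free Cartier divisor class such that $E_i\cdot C>0$ and $H^0(X,\OO(E_i))\to H^0(C,\OO(E_i)|_C)$ is surjective. If
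\[
C\cdot\Big(-K_X-\sum_{i=1}^c D_i\Big)\geq m-c+1,
\]
then a general complete intersection of hypersurfaces of classes $D_1,\dots,D_c$ has a very free curve of degree $e$ and is SRC.
\end{theorem}

\begin{remark}
In \cite{CS22}, $X$ is linearly normal and Cohen--Macaulay, and the degrees of the $D_i$ must be at least $3$ and at least the degrees of the generators of the ideal of $X$. Theorem \ref{normalCurves} applies to hypersurfaces of degree at least $3$ whatever the equations of $X$ are.

All our results concern the general complete intersection, and we make no claim about special smooth ones. The proof of Theorem \ref{classification} does not determine the least degree of a very free curve.
\end{remark}

\subsection*{Organization of the paper} In Section \ref{sec-rankOne}, we treat homogeneous varieties of Picard rank one. In Section \ref{sec-fibrations}, we prove Theorem \ref{fibration}. In Section \ref{sec-applications}, we deduce Theorems \ref{grassmannian}, \ref{fano} and \ref{classification}. In Section \ref{sec-normalCurves}, we prove Theorem \ref{normalCurves}.

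\section{Complete intersections in varieties of Picard rank one}\label{sec-rankOne}

In this section, we prove the case of Theorem \ref{fibration} in which $Z$ is a point.

\begin{theorem}\label{rankOne}
Let $X$ be a homogeneous variety with $\Pic(X)=\ZZ H$, where $H$ is ample, and write $-K_X=\iota H$. Let $d_1,\dots,d_c$ be positive integers with $\sum d_i<\iota$. Then a general complete intersection of hypersurfaces of classes $d_1H,\dots,d_cH$ is SRC.
\end{theorem}

We will use the following properties of a homogeneous variety $X$ of any Picard rank. They hold in every characteristic (see \cite[Chapters 2 and 3]{BK05}). The variety $X$ is rational and $TX$ is globally generated. In positive characteristic, $X$ is Frobenius split. Nef line bundles on $X$ are globally generated and have no higher cohomology, and their sections restrict surjectively to every Schubert variety. Ample line bundles are very ample, and they embed $X$ as an intersection of quadrics \cite[Theorem 3.11]{Ram87}.

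We will also use repeatedly that free curves are unobstructed. If a family of varieties is smooth along a free (respectively, very free) curve in one fiber, then the curve deforms to a free (respectively, very free) curve in all nearby fibers \cite[II.1.7 and IV.3.11]{Kol96}.

\subsection{Free lines and conics}
When $\sum d_i=\iota-1$, a line has anticanonical degree $1$ on the complete intersection and cannot be free. In this case we smooth a pair of lines.

\begin{proposition}\label{freeCurves}
Let $X\subset \PP(V)$ be a smooth projective variety of dimension $n$. Let $\ell\subset X$ be a free line and set $a=-K_X\cdot\ell-2$. Let $Y$ be the intersection of $X$ with general hypersurfaces of degrees $d_1,\dots,d_c\geq 1$, where $c\leq n-2$.
\begin{enumerate}
\item If $\sum d_i\leq a$, then $Y$ contains a free line.
\item Suppose $\sum d_i=a+1$. Assume that $\ell$ meets a second free line $\ell'\subset X$ of the same anticanonical degree, and that some quadric contains $X$ but not the plane spanned by $\ell$ and $\ell'$. Then $Y$ contains a free conic.
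\end{enumerate}
\end{proposition}

\begin{proof}
It suffices to find one intersection that is smooth of codimension $c$ along a free line or conic.

Write the points of $\ell$ as $se_0+te_1$, and let $x=[e_0]$. The bundle $N=N_{\ell|X}$ is a globally generated subbundle of degree $a$ of
\[
N_{\ell|\PP(V)}=(V/\langle e_0,e_1\rangle)\otimes\OO(1).
\]
Hence, $H^1(N(-x))=0$, and $H^0(N(-x))$ has a basis $tw_1,\dots,tw_a$, where $e_0,e_1,w_1,\dots,w_a\in V$ are linearly independent. Set $L=\bigoplus_i\OO_\ell(d_i)$. The bundle $L(-x)$ is globally generated and $h^0(L(-x))=\sum d_i$.

(1) Extend these vectors to a basis of $V$, with dual coordinates $x_0,x_1,y_1,\dots,y_a,\dots$. Consider the equations
\begin{equation}\label{equations}
f_i=\sum_j y_j\,g_{ij}(x_0,x_1),\qquad \deg g_{ij}=d_i-1,
\end{equation}
where $1\leq j\leq a$. They vanish on $\ell$, and the induced map $N\to L$ sends $tw_j$ to $(t\,g_{ij}(s,t))_i$. Since $a\geq\sum d_i$, we can choose the $g_{ij}$ so that $H^0(N(-x))\to H^0(L(-x))$ is surjective. Then $N\to L$ is surjective, so the intersection $Y$ defined by the $f_i$ is smooth of codimension $c$ along $\ell$. The kernel is $N_{\ell|Y}$, and $H^1(N_{\ell|Y}(-x))=0$. Thus $\ell$ is free in $Y$.

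(2) We may assume that $\ell'$ is spanned by $e_0$ and $e_2$. Let $C=\ell\cup\ell'$ and $N'=N_{C|X}|_\ell$. We use the standard description of $N'$ (see \cite[Section 2]{GHS03}). In local coordinates where $C$ has ideal $(z_1z_2,z_3,\dots,z_n)$ and $\ell$ is the $z_1$-axis, $N'$ is generated by $z_1^{-1}\partial_2,\partial_3,\dots,\partial_n$. Hence, $N'(-x)$ is the sheaf of sections of $N$ whose value at $x$ lies in the direction of $\ell'$. It follows that $H^1(N'(-x))=0$. Since $N$ is globally generated, $H^0(N'(-x))$ has a basis
\[
tw_1,\ \dots,\ tw_a,\ se_2+tw_{a+1}
\]
for some $w_{a+1}\in V$.

We claim that $e_0,e_1,e_2,w_1,\dots,w_{a+1}$ are linearly independent. Let $Q$ be the quadric in the statement, and let $B(u,v)=Q(u+v)-Q(u)-Q(v)$. Since $Q$ vanishes on $C$ but not on its plane, we have
\[
B(e_0,e_0)=B(e_1,e_1)=B(e_0,e_1)=B(e_0,e_2)=0,\qquad B(e_1,e_2)\neq 0.
\]
The differential of $Q$ along $\ell$ is $B(se_0+te_1,-)$, and it annihilates $N$. Applying it to our basis gives
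\[
B(e_0,w_j)=B(e_1,w_j)=0\quad (j\leq a),\qquad B(e_0,w_{a+1})=-B(e_1,e_2)\neq 0.
\]
Thus $B(e_1,-)$ vanishes on $e_0,e_1,w_1,\dots,w_a$ but not on $e_2$, while $B(e_0,-)$ vanishes on all of these vectors, including $e_2$, but not on $w_{a+1}$. This proves the claim.

Let $A$ be the vector space of tuples $(f_1,\dots,f_c)$ of forms of degrees $d_i$ vanishing on $C$. Each tuple induces a map $\phi:N_{C|X}\to\bigoplus\OO_C(d_i)$. Consider the following open conditions on $A$:
\begin{enumerate}
\item[(a)] the map $H^0(N'(-x))\to H^0(L(-x))$ induced by $\phi$ is an isomorphism;
\item[(b)] the same holds with $\ell'$ in place of $\ell$;
\item[(c)] the differentials $df_i$ are independent on $T_xX$.
\end{enumerate}
To satisfy (a), extend the vectors of the claim to a basis of $V$, let $y_j$ be the coordinate dual to $w_j$, and use the equations \eqref{equations} with $1\leq j\leq a+1$. They vanish on the plane of $C$. The $j$th basis element of $H^0(N'(-x))$ maps to $(t\,g_{ij})_i$, so a suitable choice of the $g_{ij}$ gives an isomorphism. By symmetry, (b) can also be satisfied. To satisfy (c), take $f_i=x_0^{d_i-1}h_i$, where the $h_i$ are linear forms that vanish on $C$ and are independent on $T_xX$. These exist because $c\leq n-2$. Hence, a general element of $A$ satisfies all three conditions.

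For such an element, $\phi$ is surjective by (a) and (b). Together with (c), this shows that $Y$ is smooth of codimension $c$ along $C$ and that $N_{C|Y}=\ker\phi$. By (a) and (b), the restriction of $N_{C|Y}(-1)$ to each line has no cohomology. Hence, $N_{C|Y}$ is trivial on both lines, and so on $C$. In particular, it is globally generated and $H^1(N_{C|Y})=0$. The Hilbert scheme of $Y$ is therefore smooth at $C$, and some first order deformation smooths the node. A general deformation of $C$ is then a smooth conic. Its normal bundle is trivial by semicontinuity, so it is free.
\end{proof}

\begin{lemma}\label{twoLines}
Let $X=G/P$ have Picard rank one and be embedded by $|H|$. Then $X$ contains a line, and all lines in $X$ are free. If $X$ is not a projective space, then there are two incident lines in $X$ and a quadric that contains $X$ but not their plane.
\end{lemma}

\begin{proof}
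The Schubert curve is a line, and lines are free because $TX$ is globally generated. Let $x$ be the point fixed by $P$. Since $X$ is an intersection of quadrics, we need only find two lines through $x$ whose plane is not contained in $X$. Suppose there are none. Then the union $\Pi_x$ of the lines in $X$ through $x$ is a linear space of positive dimension. If $y=gx$ lies in $\Pi_x$, then $\Pi_x\subseteq\Pi_y=g\Pi_x$, so $g\Pi_x=\Pi_x$. Hence, the stabilizer of $\Pi_x$ in $G(k)$ strictly contains $P(k)$. Since $P$ is maximal, $\Pi_x$ is $G$-invariant and $X=\Pi_x$.
\end{proof}

\subsection{Proof of Theorem \ref{rankOne}}
To pass from free curves to very free curves, we use a criterion of Starr and Tian, which builds on \cite{Sh10} and \cite{Tia15}. We recall the argument for the reader's convenience.

\begin{theorem}[Theorem 3, \cite{ST19}]\label{criterion}
Let $Y$ be a smooth projective variety with $\Pic(Y)\cong\ZZ$ and $H^0(Y,\Omega_Y^r)=0$ for all $r>0$. If $Y$ has a free curve, then it has a very free curve.
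\end{theorem}

\begin{proof}
If $f$ is free, the global sections of $f^*\Omega_Y$ generate a trivial subbundle $A(f)$, which is zero exactly when $f$ is very free. Let $r$ be the least rank of $A(f)$, and suppose $r>0$. Let $M$ be an irreducible open subset of $\Hom(\PP^1,Y)$ consisting of free maps attaining this rank. The evaluation map $\mathrm{ev}:M\times\PP^1\to Y$ is smooth, with open image $U$, and the $A(f)$ form a subbundle $A\subseteq\mathrm{ev}^*\Omega_Y$.

Suppose $f,g\in M$ and $f(s)=g(t)$. Gluing $s$ to $t$ gives a map $h$ from a nodal curve, and $h$ deforms to a free map from $\PP^1$. By semicontinuity,
\[
r\leq h^0(h^*\Omega_Y)=\dim\big(A(f)_s\cap A(g)_t\big).
\]
Hence, $A(f)_s=A(g)_t$. The fiber product of $\mathrm{ev}$ with itself is reduced, so $A$ descends to a subbundle $A_U\subseteq\Omega_U$.

Every prime divisor on $Y$ is ample and $U$ contains a complete curve, so $Y\setminus U$ has codimension at least $2$. Thus $\det A_U$ extends to a line bundle on $Y$. It has degree $0$ on the curves of $M$, so it is trivial. We obtain a nonzero $r$-form on $U$, and hence on $Y$. This is a contradiction.
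\end{proof}

The vanishing we need comes from the following theorem of Petrov, which we state in its Serre dual form.

\begin{theorem}[Theorem 1.1, \cite{Pet25}]\label{petrov}
Let $X$ be a smooth projective Frobenius split variety over a perfect field, and let $H$ be an ample divisor. Then
\begin{equation}\label{nakano}
H^j(X,\Omega^i_X(-tH))=0\quad\text{for all } t>0 \text{ and } i+j<\dim X.
\end{equation}
\end{theorem}

In characteristic $0$, \eqref{nakano} is the Akizuki--Nakano theorem. Hence, \eqref{nakano} holds for all homogeneous varieties. The usual proof of the Lefschetz theorem now applies.

\begin{lemma}\label{lefschetz}
Let $X$ be as in Theorem \ref{rankOne}, and let $Y\subseteq X$ be a general complete intersection of dimension $m\geq 1$. Then $Y$ is smooth and connected, and $H^0(Y,\Omega_Y^r)=0$ for $0<r<m$. If $m\geq 3$, then $\Pic(Y)=\ZZ H$.
\end{lemma}

\begin{proof}
Let $W$ be a smooth projective variety satisfying \eqref{nakano}, and let $W'\in|dH|$ be smooth. For $t\geq 0$, consider the exact sequences
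\begin{gather*}
0\to\Omega^i_W(-t-d)\to\Omega_W^i(-t)\to\Omega^i_W(-t)|_{W'}\to 0,\\
0\to\Omega^{i-1}_{W'}(-t-d)\to\Omega^i_W(-t)|_{W'}\to\Omega^i_{W'}(-t)\to 0.
\end{gather*}
We claim that $H^j(\Omega_W^i(-t))\to H^j(\Omega^i_{W'}(-t))$ is surjective for $i+j<\dim W'$, so that the target vanishes when $t>0$. Indeed, $H^{j+1}(\Omega^i_W(-t-d))=0$ by \eqref{nakano}, and $H^{j+1}(\Omega^{i-1}_{W'}(-t-d))=0$ by induction on $i$.

By Bertini's theorem, $Y$ is obtained from $X$ by taking smooth hypersurface sections one at a time. Hence, $Y$ satisfies \eqref{nakano}, and $H^0(\Omega^r_X)\to H^0(\Omega_Y^r)$ is surjective for $0\leq r<m$. Since $X$ is connected and rational, the first statement follows.

By the Grothendieck--Lefschetz theorem \cite[Theorems IV.1.5 and IV.3.1]{Har70}, the map $\Pic(X)\to\Pic(Y)$ is an isomorphism if $m\geq 3$ and $H^1(\OO_Y(-t))=H^2(\OO_Y(-t))=0$ for all $t>0$. These groups vanish by \eqref{nakano} for $Y$.
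\end{proof}

\begin{proof}[Proof of Theorem \ref{rankOne}]
Let $Y$ be the complete intersection and let $n=\dim X$. If $c\geq n$, the first $n-1$ hypersurfaces cut out a smooth connected curve $\Gamma$ with
\[
\deg K_\Gamma+\sum_{i\geq n}d_i\,H\cdot\Gamma<0.
\]
This forces $\Gamma\cong\PP^1$, $c=n$ and $d_nH\cdot\Gamma=1$, so $Y$ is a point. If $n-c$ is $1$ or $2$, then $Y$ is $\PP^1$ or a del Pezzo surface, so it is rational. If $X$ is a projective space, the theorem is proved in \cite{CZ14}.

In the remaining cases, a line in $X$ has $a=\iota-2$, so $\sum d_i\leq a+1$. By Lemma \ref{twoLines} and Proposition \ref{freeCurves}, $Y$ has a free curve. By Lemma \ref{lefschetz}, $\Pic(Y)\cong\ZZ$ and $Y$ has no nonzero $r$-forms for $0<r<\dim Y$. It has no forms of top degree because $-K_Y$ is ample. We conclude by Theorem \ref{criterion}.
\end{proof}

\section{Fibrations}\label{sec-fibrations}

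In this section, we prove Theorem \ref{fibration} by lifting a very free curve from $Z$ to $Y$. We use the theorem of de Jong and Starr in the following form.

\begin{theorem}[\cite{dJS03}, \cite{Kol96}]\label{sections}
Let $W$ be a smooth projective variety, and let $W\to\PP^1$ be a surjective morphism whose general fiber is smooth and SRC. Then there is a section with ample normal bundle. In particular, $W$ is SRC.
\end{theorem}

A section exists by \cite{dJS03}. Since $W$ is smooth, the morphism is smooth along the section. The normal bundle is made ample by attaching sufficiently many very free curves in the fibers and smoothing the resulting comb \cite[II.7.9, II.7.10 and IV.6.10]{Kol96}.

In positive characteristic, the preimage of a general curve under a morphism of smooth varieties can be singular. To apply Theorem \ref{sections} over a base of higher dimension, we therefore need to control the critical points. For a morphism $\pi:Y\to Z$ of smooth schemes, define
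\[
\Sigma(\pi)=\{(y,[\xi])\mid y\in Y,\ 0\neq\xi\in T^*_{\pi(y)}Z,\ \xi\circ d\pi_y=0\}.
\]

\begin{lemma}\label{lifting}
Let $\pi:Y\to Z$ be a surjective morphism of smooth projective varieties whose general fiber is smooth and SRC. If $Z$ is SRC of dimension $b\geq 1$ and $\dim\Sigma(\pi)\leq b-1$, then $Y$ is SRC.
\end{lemma}

\begin{proof}
Let $B$ be the union of the hyperplanes $\ker\xi$ for $(y,[\xi])\in\Sigma(\pi)$. It is a closed subset of the total space of $TZ$ of dimension at most $2b-2$, so it has codimension at least $2$.

Let $M\subset\Hom(\PP^1,Z)$ be an irreducible open set of very free maps. Fix $t\in\PP^1$ and a nonzero $v\in T_t\PP^1$. Since $H^1(f^*TZ(-2t))=0$ for $f\in M$, the map $M\to TZ$ sending $f$ to $df(v)$ is smooth. Hence, the condition $df(T_t\PP^1)\subseteq B$ has codimension at least $2$ in $M$. Letting $t$ vary, we see that a general $f\in M$ satisfies it for no $t$. For such an $f$,
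\begin{equation}\label{transverse}
d\pi(T_yY)+df(T_t\PP^1)=T_{f(t)}Z\quad\text{whenever }\pi(y)=f(t).
\end{equation}
Therefore, $Y\times_Z\PP^1$ is smooth. Since $f$ is general, the general fiber over $\PP^1$ is smooth and SRC. By Theorem \ref{sections}, the component dominating $\PP^1$ has a section with ample normal bundle $N$.

Let $g:\PP^1\to Y$ be the corresponding lift of $f$. Since $df=d\pi\circ dg$, equation \eqref{transverse} shows that $\pi$ is smooth along $g$. We obtain an exact sequence
\[
0\to N\to g^*TY\to f^*TZ\to 0,
\]
so $g$ is very free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fibration}]
Let $b=\dim Z$ and let $n$ be the dimension of the fibers. By Theorem \ref{rankOne}, we may assume $b\geq 1$. A general element $(f_1,\dots,f_c)\in\bigoplus V_i$ restricts to general equations on a fixed fiber. By Theorem \ref{rankOne}, they cut out a smooth SRC variety of codimension $c$ there. In particular, $c\leq n$. By openness, $\pi|_Y$ is surjective and its general fiber is smooth and SRC.

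Consider the pairs $(x,[\lambda])$, where $x\in X$ and $\lambda$ is a nonzero vector in the fiber of $\bigoplus\OO(-D_i)$ at $x$. They form a variety of dimension $b+n+c-1$. Let $F$ be the fiber through $x$. Each $V_i$ restricts to a very ample linear system on $F$, so the equations
\begin{equation}\label{critical}
f_1(x)=\dots=f_c(x)=0,\qquad \sum_i\lambda_i\,df_i|_{T_xF}=0
\end{equation}
impose $c+n$ independent linear conditions on $\bigoplus V_i$. Hence, for general $f_i$, the set $S$ of pairs satisfying \eqref{critical} has dimension at most $b-1$.

Let $(y,[\xi])\in\Sigma(\pi|_Y)$. The covector $\pi^*\xi\in T_y^*X$ is nonzero and vanishes on $T_yY$. Hence, $\pi^*\xi=\sum\lambda_i\,df_i$ for a unique $\lambda\neq 0$. Since $\pi^*\xi$ also vanishes on $T_yF$, we have $(y,[\lambda])\in S$. This defines an injective morphism $\Sigma(\pi|_Y)\to S$, so $\dim\Sigma(\pi|_Y)\leq b-1$.

Every component of $Y$ has dimension $b+n-c\geq b$. A component not dominating $Z$ would consist of critical points of $\pi|_Y$, which contradicts the bound on $\Sigma(\pi|_Y)$. Since the general fiber is connected and $Y$ is smooth, $Y$ is irreducible. Lemma \ref{lifting} now shows that $Y$ is SRC.
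\end{proof}

\section{Applications of Theorem \ref{fibration}}\label{sec-applications}

In this section, we prove Theorem \ref{classification} and deduce Theorems \ref{grassmannian} and \ref{fano}. Let $X=X_I$, and let $D_1,\dots,D_c$ be nonzero effective classes on $X$. For $J\subseteq I$, the projection $\pi_J:X\to X_J$ is smooth with connected fibers. If $\supp(D_i)\subseteq J$, every section of $\OO(D_i)$ is pulled back from $X_J$. We write $Y_J\subseteq X_J$ for the zero locus of these equations of $Y$.

Since the $D_i$ need not be very ample, we first check that Bertini's theorem holds.

\begin{lemma}\label{bertini}
A general complete intersection of classes $D_1,\dots,D_c$ in $X$ is empty or smooth of pure codimension $c$.
\end{lemma}

\begin{proof}
Suppose the equations $f_i$ vanish at a point and their differentials there satisfy a nontrivial relation. Let $T$ be the set of indices occurring in the relation, and let $J=\bigcup_{i\in T}\supp(D_i)$. Since $\pi_J$ is smooth, there is a point $x\in X_J$ with
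\begin{equation}\label{singular}
f_i(x)=0\quad(i\in T),\qquad\sum_{i\in T}\lambda_i\,df_i(x)=0,
\end{equation}
where all $\lambda_i\neq 0$. Each $D_i$ is very ample on $X_{\supp(D_i)}$, and $X_J\to\prod_{i\in T}X_{\supp(D_i)}$ is a closed embedding. Hence, for fixed $(x,[\lambda])$, the equations \eqref{singular} are $|T|+\dim X_J$ independent linear conditions on the $f_i$. The pairs $(x,[\lambda])$ depend on $\dim X_J+|T|-1$ parameters, so for general $f_i$ there is no solution for any $T$.
\end{proof}

\begin{lemma}\label{dropEquation}
If a general complete intersection of classes $D_1,\dots,D_c$ in $X$ is SRC, then so is a general complete intersection $Y'$ of classes $D_1,\dots,D_{c-1}$.
\end{lemma}

\begin{proof}
Let $A$ and $A'$ be the two vector spaces of equations, and let $\mathcal Y\subset X\times A$ and $\mathcal Y'\subset X\times A'$ be the universal complete intersections. Both are vector bundles over $X$, and $\mathcal Y$ surjects onto $\mathcal Y'$. The general fiber of $\mathcal Y\to A$ is integral, so $k(A)$ is algebraically closed in $k(\mathcal Y)$. Since $k(A')$ is algebraically closed in $k(A)$, it is algebraically closed in $k(\mathcal Y')\subseteq k(\mathcal Y)$. Hence, $Y'$ is irreducible. It is smooth by Lemma \ref{bertini}.

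Let $f$ and $g$ be general sections of $\OO(D_c)$. By Lemma \ref{bertini}, their common zero locus in $Y'$ is empty or smooth of codimension $2$. The blowup $W$ of $Y'$ along this locus is smooth, and the pencil defines a surjection $W\to\PP^1$ whose general fiber is smooth and SRC. By Theorem \ref{sections}, $W$ is SRC. Since $W$ is birational to $Y'$, so is $Y'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
Suppose that no $\kappa_J$ with $J\neq\emptyset$ is nef. We show that $Y$ is SRC by induction on $|I|$. If $I$ is empty, then $Y=X$ is a point. Otherwise, choose $\alpha\in I$ such that $\omega_\alpha$ has negative coefficient in $\kappa_I$, and set $J=I\setminus\{\alpha\}$. The hypothesis is inherited by the equations of $Y_J$, so $Y_J$ is SRC. It is smooth by Lemma \ref{bertini}.

A fiber $F$ of $\pi_J$ is a homogeneous variety whose Picard group is generated by $\omega_\alpha$, and the other fundamental weights are trivial on it. Moreover, $F$ is a translate of a Schubert variety. Hence, each $D_i$ with $\alpha\in\supp(D_i)$ is ample on $F$, and the map $H^0(X,\OO(D_i))\to H^0(F,\OO(D_i)|_F)$ is surjective. Finally,
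\[
-K_F-\sum_{\alpha\in\supp(D_i)}D_i|_F=-\kappa_I|_F
\]
is ample. By Lemma \ref{bertini}, we may apply Theorem \ref{fibration} to $\pi_J^{-1}(Y_J)\to Y_J$ and the restrictions of these linear systems. We conclude that $Y$ is SRC.

Conversely, suppose that $Y$ is SRC, and let $J\subseteq I$ be nonempty. Repeated use of Lemma \ref{dropEquation} shows that $\pi_J^{-1}(Y_J)$ is SRC. Since $\pi_J$ is smooth, $Y_J$ is SRC. If $\dim Y_J>0$, then $K_{Y_J}=\kappa_J|_{Y_J}$ has negative degree on a very free curve. If $Y_J$ is a point, omit one of its equations, say of class $D_i$. By the same argument, the others cut out a smooth rational curve $\Gamma\subseteq X_J$. We have $D_i\cdot\Gamma=1$, so
\[
\kappa_J\cdot\Gamma=\deg K_\Gamma+D_i\cdot\Gamma=-1.
\]
In both cases, $\kappa_J$ is not nef.
\end{proof}

Theorem \ref{grassmannian} is the special case $X=G(r,n)$, where $K_X=-nH$.

\begin{proof}[Proof of Theorem \ref{fano} (1)]
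Suppose first that $-\kappa_I=-K_X-\sum D_i$ is ample. For $J\subseteq I$, let $\Phi_J$ be the set of positive roots in the span of the simple roots not in $J$. For $\beta\in J$, the coefficient of $\omega_\beta$ in $-K_{X_J}$ is
\[
2-\sum_{\gamma\in\Phi_J}\langle\gamma,\beta^\vee\rangle.
\]
We have $\Phi_I\subseteq\Phi_J$, and $\langle\gamma,\beta^\vee\rangle\leq 0$ for $\gamma\in\Phi_J$. Hence, this coefficient is at least the coefficient of $\omega_\beta$ in $-K_X$. Since the $D_i$ are effective, $-\kappa_J$ is ample on $X_J$, and Theorem \ref{classification} applies.

Now suppose that $Y$ is a Fano variety. In characteristic $0$, it is SRC by \cite[Theorem V.2.13]{Kol96}. In characteristic $p$, the variety $X$ and the bundles $\OO(D_i)$ lift to the Witt vectors of $k$. The equations of $Y$ lift because $H^1(X,\OO(D_i))=0$. The resulting lift of $Y$ is smooth, and its geometric generic fiber is a Fano variety. Thus the general complete intersection of the same type in characteristic $0$ is Fano, and hence SRC. The condition in Theorem \ref{classification} is independent of the characteristic, so $Y$ is SRC.
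\end{proof}

For nonreduced stabilizers, we use the classification of parabolic subgroup schemes, which is due to Wenzel \cite{Wen93} and Haboush and Lauritzen \cite{HL93} for $p\geq 5$ and to Maccan for $p=2,3$. We need the following statements (see \cite[Theorem 1 and Section 1]{Mac23}).

The variety $G/P$ is rational, and it is a product of quotients of the simple factors of $G$. Suppose that $G$ is simple, and not of type $G_2$ if $p=2$. Write $P_{\mathrm{red}}=\bigcap_{\alpha\in I}P^\alpha$, where the $P^\alpha$ are maximal reduced parabolic subgroups. Then
\[
P=\bigcap_{\alpha\in I}(\ker\xi_\alpha)P^\alpha,
\]
where the $\xi_\alpha:G\to G_\alpha$ are purely inseparable isogenies whose kernels are totally ordered by inclusion. In particular, $G/P$ embeds in the product of the varieties $W_\alpha=G_\alpha/\xi_\alpha(P^\alpha)$, which have Picard rank one and reduced stabilizers. The pullbacks $H_\alpha$ of their ample generators form the basis of $\Pic(G/P)$ dual to the Schubert curves.

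\begin{proof}[Proof of Theorem \ref{fano} (2)]
We may assume that the characteristic is positive and that $X$ is not a point. Suppose first that $G$ is simple. An ample class is a combination of the $H_\alpha$ with positive coefficients, so it is very ample. Hence, $Y$ is smooth by Bertini's theorem.

Choose $\alpha\in I$ with $\ker\xi_\alpha$ maximal, and set $Q=\bigcap_{\beta\neq\alpha}(\ker\xi_\beta)P^\beta$, with $Q=G$ if $I=\{\alpha\}$. Let $\pi:X\to Z=G/Q$ be the projection. Since $\ker\xi_\beta\subseteq\ker\xi_\alpha$ for all $\beta$, we have
\[
\xi_\alpha\Big(\bigcap_{\beta\neq\alpha}P^\beta\Big)\subseteq\xi_\alpha(Q)\subseteq\bigcap_{\beta\neq\alpha}\xi_\alpha(P^\beta).
\]
The outer terms are the same reduced parabolic subgroup of $G_\alpha$. The fiber $F=Q/P$ is isomorphic to the orbit of the base point of $W_\alpha$ under this subgroup. Thus $F$ is a Schubert variety in $W_\alpha$ and is homogeneous of Picard rank one, with reduced stabilizer. The base change of $\pi$ along the faithfully flat map $G\to Z$ is the projection $G\times F\to G$, so $\pi$ is smooth.

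For $\beta\neq\alpha$, the class $H_\beta$ is base point free and trivial on $F$. The sections of a positive multiple of $H_\alpha$ on $W_\alpha$ restrict surjectively to $F$. Hence, the sections of each $\OO(D_i)$ restrict surjectively to $F$, and by homogeneity to every fiber. The variety $Z$ is rational and $K_F=K_X|_F$, so Theorem \ref{fibration} shows that $Y$ is SRC.

If $G$ is not simple, the same argument applies to the product of this projection on one factor of $X$ with the identity on the others.
\end{proof}

\section{Rational normal curves}\label{sec-normalCurves}

In this section, we prove Theorem \ref{normalCurves}. We follow the strategy of \cite{CS22}, where the hypothesis on the ideal of $X$ ensures that every map $N_{C|X}\to\OO_C(D_i)$ comes from a hypersurface. The next lemma shows that the maps which extend to $N_{C|\PP^N}$ already suffice.

\begin{lemma}\label{ampleKernel}
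Let $e\geq 1$ and $\delta\geq 2e+1$. Let $A$ be a vector bundle on $\PP^1$ whose summands have degree at most $e+2$. Let $E\subseteq A$ be an ample subbundle of rank $r\geq 2$ with $\deg E-\delta\geq r-1$. Then a general $w\in\Hom(A,\OO(\delta))$ restricts to a surjection $E\to\OO(\delta)$ with ample kernel.
\end{lemma}

\begin{proof}
The space $\Hom(A,\OO(\delta))$ generates the bundle $E^*(\delta)$, which has rank at least $2$. Hence, $w|_E$ is surjective. Let $K$ be its kernel. By hypothesis, $\chi(K(-2))\geq 0$, and we must show that $H^1(K(-2))=0$. This is clear if $H^0(K(-2))=0$, so assume otherwise. Since $H^1(E(-2))=0$, it suffices to show that the map
\[
\mu_w:H^0(E(-2))\to H^0(\OO(\delta-2))
\]
is surjective.

The map $\mu_w$ depends linearly on $w$ and has the largest rank in this linear family. The tangent space at $\mu_w$ to the variety of maps of that rank consists of the maps sending $\ker\mu_w$ into the image of $\mu_w$. Hence, the image of $\mu_w$ contains $w'(\sigma)$ for all $w'\in\Hom(A,\OO(\delta))$ and all $\sigma\in\ker\mu_w=H^0(K(-2))$.

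Choose a splitting of $A$. The components of the sections $\sigma\in H^0(K(-2))$ are binary forms of degree at most $e$, and the elements $w'(\sigma)$ span the degree $\delta-2$ part of the ideal that these forms generate. Since $K(-2)$ is a subbundle of $A(-2)$ with a summand of nonnegative degree, the forms have no common zero. Their ideal therefore contains two coprime forms of degree $e$, and so all forms of degree at least $2e-1$. As $\delta-2\geq 2e-1$, the map $\mu_w$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normalCurves}]
Let
\[
A=N_{C|\PP^N}\cong\OO(e+2)^{\oplus e-1}\oplus\OO(e)^{\oplus N-e},
\]
and set $\delta_i=D_i\cdot C\geq 2e+1$. By a theorem of Rathmann (\cite[Theorem 3.1]{Rat16}, see also \cite[Theorem 2.5]{CS22}), the map
\[
H^0(\mathcal I_{C|\PP^N}(2H))\otimes H^0(\OO_{\PP^1}(b))\to\Hom(A,\OO_{\PP^1}(2e+b))
\]
is surjective for $b\geq 1$. Take $b=E_i\cdot C$ and lift sections of $\OO(E_i)$ from $C$ to $X$. We see that for every $w\in\Hom(A,\OO(\delta_i))$, the restriction of $w$ to $N_{C|X}$ is induced by a section of $\mathcal I_{C|X}(D_i)$.

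Let $N_0=N_{C|X}$, an ample subbundle of $A$ of rank $m-1$. The numerical hypothesis gives
\[
\deg N_0-\sum_{i\leq j}\delta_i\geq m-1-j\qquad(1\leq j\leq c).
\]
Applying Lemma \ref{ampleKernel} successively, we find sections $f_j$ of $\mathcal I_{C|X}(D_j)$ that induce surjections $N_{j-1}\to\OO(\delta_j)$ with ample kernels $N_j$. The common zero locus of the $f_j$ is smooth of codimension $c$ along $C$, and the normal bundle of $C$ in it is $N_c$. Hence, $C$ is very free in it.

The universal complete intersection is smooth over the space of equations along $C$. Therefore, $C$ deforms to a very free curve in the smooth locus of a general complete intersection $Y$. The $D_i$ are very ample, so $Y$ is integral by Bertini's theorem. Thus $Y$ is SRC.
\end{proof}

\end{document}
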